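\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\A{{\mathbb A}}
\def\B{{\mathbb B}}
\def\St{{\mathbb S}}
\def\Rey{{\mathfrak R}}
\def\En{{\mathfrak E}}
\def\O{\mathcal O}
\def\dd{\mathrm d}
\def\d{\partial}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Power-law rigidity in isothermal fluids]{Power-law rigidity in generalized isothermal fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

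\begin{abstract}
The density of an isothermal fluid of finite mass in $\R^d$ is known to converge weakly to a Gaussian after rescaling, in general at a logarithmic speed at best. We prove that the fluid approaches smooth flows much faster. Every dissipative solution of the Euler, Korteweg or quantum Navier--Stokes equations stays, for all $t\ge T$, within relative energy $\O(T^{-\delta})$ of a global smooth irrotational solution of the isothermal Euler equations. The exponent $\delta>0$ does not depend on the solution, and no smallness or symmetry is assumed. Hence the energy dissipated after time $T$, and any loss of uniqueness after time $T$, decay like a power of $T$. For the defocusing logarithmic Schr\"odinger equation with arbitrary data in $\Sigma$, we deduce sharp dispersive asymptotics in $L^p$ for a range of $p>2$.
\end{abstract}

\maketitle

\section{Introduction}

On $\R^d$, $d\ge1$, the isothermal Euler equations read
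\begin{equation}\label{eq:euler}
\d_t\rho+\DIV(\rho u)=0,\qquad \d_t(\rho u)+\DIV(\rho u\otimes u)+\kappa\nabla\rho=0,\qquad\kappa>0 .
\end{equation}
They are the simplest member of the family
\begin{equation}\label{eq:NSK}
\left\{\begin{aligned}
&\d_t\rho+\DIV(\rho u)=0,\\
&\d_t(\rho u)+\DIV(\rho u\otimes u)+\nabla P(\rho)=\frac{\eps^2}{2}\rho\nabla\Big(\frac{\Delta\sqrt\rho}{\sqrt\rho}\Big)+\nu\DIV(\rho Du),
\end{aligned}\right.
\end{equation}
where $\eps,\nu\ge0$, $Du$ is the symmetric gradient, and $P(\rho)=\kappa\rho+\sum_j\kappa_j\rho^{\gamma_j}$ is a finite sum with $\kappa_j\ge0$, $\gamma_j>1$. Carles, Carrapatoso and Hillairet discovered that solutions of finite mass all spread in the same way. Set
\[
\tau(t)=2t\sqrt{\kappa\ln t},\qquad \Gamma_t(x)=\big(\pi\tau(t)^2\big)^{-d/2}e^{-|x|^2/\tau(t)^2}.
\]

\begin{theorem}[From \cite{CCH18}]\label{theo:CCH}
Let $(\rho,u)$ be a global weak solution of \eqref{eq:NSK} with unit mass, bounded pseudo-energy and integrable dissipation, in the sense of \cite{CCH18}. Then $\tau(t)^d\rho(t,\tau(t)y)\rightharpoonup\pi^{-d/2}e^{-|y|^2}$ weakly in $L^1(\R^d)$ as $t\to\infty$.
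\end{theorem}

This extends a theorem of Carles and Gallagher \cite{CG18} on the logarithmic Schr\"odinger equation
\begin{equation}\label{eq:logNLS}
i\d_t\psi+\tfrac12\Delta\psi=\kappa\psi\ln|\psi|^2,\qquad \psi(0)\in\Sigma=\{\psi\in H^1(\R^d):\ x\psi\in L^2(\R^d)\}.
\end{equation}
For \eqref{eq:logNLS}, Ferriere \cite{Fer21} obtained the rate $(\ln t)^{-1/2}$ in Wasserstein distance; see \cite{CCF26} for a recent account. This rate is optimal when the total momentum is not zero.

These results describe $\rho$ after averaging at scale $\tau(t)$. They say little about what becomes of shocks, oscillations or concentrations. In particular they do not yield the decay of any $L^q$ norm of $\rho$. The law $\|\rho(t)\|_{L^\infty}\sim c\,\tau(t)^{-d}$ put forward in \cite{CCH18} is understood there in a weak sense only. Even convergence in $L^1$ at the optimal rate would allow a mass $(\ln t)^{-1/2}$ to gather in a unit ball. To prove dispersive estimates one needs errors which are powers of $t$, so one must compare the fluid with something finer than the Gaussian. We show that smooth solutions of \eqref{eq:euler} play this role. Informally (see Theorem~\ref{theo:main} for the precise statement):

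\begin{theorem}
There is $\delta>0$, depending only on $d$ and on the exponents $\gamma_j$, with the following property. For every dissipative solution $(\rho,u)$ of \eqref{eq:NSK} and every large $T$, there is a smooth irrotational solution $(\rho_T,u_T)$ of \eqref{eq:euler} on $[T,\infty)\times\R^d$ such that
\[
\|\rho(t)-\rho_T(t)\|_{L^1}^2+\int\rho|u-u_T|^2+\eps^2\int|\nabla\sqrt\rho|^2=\O(T^{-\delta}),\quad\text{uniformly for }t\ge T.
\]
\end{theorem}

For the Schr\"odinger equation, the consequences are unconditional.

\begin{theorem}\label{theo:NLS}
There are $\delta=\delta(d)>0$ and $p_0=p_0(d)>2$ such that every nonzero solution of \eqref{eq:logNLS} satisfies, as $t\to\infty$,
\[
\|\psi(t)\|_{L^p}\sim\|\psi(0)\|_{L^2}\Big(\frac2p\Big)^{\frac d{2p}}\big(4\pi\kappa\,t^2\ln t\big)^{-\frac d2(\frac12-\frac1p)},\qquad 2\le p<p_0,
\]
and $\|\nabla|\psi(t)|\|_{L^2}=\O(t^{-\delta/2})$. Moreover, for large $T$ there is a smooth solution $(\rho_T,\nabla\Phi_T)$ of \eqref{eq:euler} on $[T,\infty)\times\R^d$ such that
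\[
\sup_{t\ge T}\Big(\big\||\psi|-\sqrt{\rho_T}\big\|_{L^2}+\big\|\nabla(e^{-i\Phi_T}\psi)\big\|_{L^2}\Big)=\O(T^{-\delta/2}).
\]
\end{theorem}

Recall that $\|\nabla\psi(t)\|_{L^2}$ itself grows like $\sqrt{\ln t}$ \cite{CG18}. We are not aware of an earlier sharp $L^p$ decay estimate, $p>2$, for general solutions of \eqref{eq:logNLS}.

\smallbreak
The proof uses the variables $(\ln t,x/t)$, a variant of those in \cite{Ser97}. They turn \eqref{eq:euler} into the isothermal Euler system with friction, which is close to the heat equation at large scales \cite{CG07}. The goal becomes exponential decay of the relative energy \cite{Daf79} with respect to a smooth flow. There is no spectral gap, so we correct the low frequencies of the smooth flow at discrete times, in the spirit of determining modes and data assimilation \cite{FP67,AOT14}. Two facts make this work.

First, the high frequencies of the density are controlled by the dissipation, even for large fluctuations. This is a quantitative form of Allard's strong constancy lemma \cite{All86}, which we prove with Serre's compensated integrability \cite{Ser18}; see \cite{GRS} for related estimates.

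Second, the corrected flow can be kept smooth. Since the density vanishes at infinity, $|\nabla\ln\rho|$ may be large in the tails, where shocks could form. We fill the steep tails with extra mass, and must show that this mass is exponentially small. This is the main difficulty. The logarithm of the density approximately solves a Hamilton--Jacobi equation, for which bounded errors can destroy Lipschitz bounds in large time \cite{KKS}, and the system has no maximum principle. We prove a monotonicity formula which gives the Hopf--Lax formula up to logarithmic errors. It follows that a steep tail can only come from an exponentially larger density, or an exponentially larger correction, in the past.

\smallbreak
Section~\ref{sec:main} contains the definition of solutions and the precise statements. Section~\ref{sec:relax} introduces the new variables. The corrections are constructed in Section~\ref{sec:corr}, and the tails are estimated in Section~\ref{sec:tails}. The main results are proved in Section~\ref{sec:end}. Estimates for smooth flows on a unit time interval are given in an appendix.

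\section{Dissipative solutions and large time behavior}\label{sec:main}

We use little of the structure of \eqref{eq:NSK}. We therefore adopt a wide notion of solution, with defect measures as in \cite{BFH20}.

\begin{definition}\label{def:sol}
Let $\kappa>0$, $\eps,\nu\ge0$ and $\Lambda\ge1$. A dissipative solution consists, for a.e.\ $t>0$, of a nonzero density $\rho\ge0$, a velocity $u$, a symmetric matrix field $\St$, a finite measure $\Rey(t)$ with values in nonnegative symmetric matrices, and a number $\En(t)\ge0$, all measurable in time, with the following properties.
\begin{itemize}
\item[i)] We have $\rho(1+|x|^2+|u|^2+|\ln\rho|)\in L^\infty_{\rm loc}(0,\infty;L^1)$, $\St\in L^2_{\rm loc}(0,\infty;L^2)$, $\En\in L^\infty_{\rm loc}(0,\infty)$, and
\[
\Lambda^{-1}\En\le\int\tr\Rey\le\Lambda\En,\qquad \eps^2\int|\nabla\sqrt\rho|^2\le\int\tr\Rey .
\]
\item[ii)] In the sense of distributions,
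\begin{equation}\label{eq:diss}
\left\{\begin{aligned}
&\d_t\rho+\DIV(\rho u)=0,\\
&\d_t(\rho u)+\DIV(\rho u\otimes u+\Rey)+\kappa\nabla\rho=\frac{\eps^2}4\nabla\Delta\rho+\nu\DIV(\sqrt\rho\,\St).
\end{aligned}\right.
\end{equation}
\item[iii)] With $E=\int(\frac12\rho|u|^2+\kappa\rho\ln\rho)+\En$, the function $E(t)+\nu\int_1^t\!\int|\St|^2$ is non-increasing outside a null set. If $\nu>0$, then $\int_1^\infty\!\int|\nabla\sqrt\rho|^2<\infty$.
\end{itemize}
\end{definition}

Weak solutions of \eqref{eq:NSK} correspond to $\St=\sqrt\rho\,Du$ and
\[
\Rey=\eps^2\nabla\sqrt\rho\otimes\nabla\sqrt\rho+\sum_j\kappa_j\rho^{\gamma_j}I,\qquad \En=\int\frac{\eps^2}2|\nabla\sqrt\rho|^2+\sum_j\frac{\kappa_j\rho^{\gamma_j}}{\gamma_j-1},
\]
so $\Lambda$ depends only on $d$ and the $\gamma_j$. The last condition in iii) is one of the BD-entropy bounds of \cite[Section~4]{CCH18}. No local energy inequality is required.

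\begin{theorem}\label{theo:main}
There exists $\delta=\delta(d,\Lambda)>0$ such that the following holds. For every dissipative solution there are $T_0$ and $C_\star$ such that, for each $T\ge T_0$, the system \eqref{eq:euler} has a $C^\infty$ solution $(\rho_T,u_T)$ on $[T,\infty)\times\R^d$, with $\rho_T>0$, $\int\rho_T=\int\rho$, $u_T=\nabla\Phi_T$,
\begin{equation}\label{eq:expansive}
\sqrt\kappa\,t\,|\nabla\ln\rho_T|+\frac1{\sqrt\kappa}\Big|u_T-\frac xt\Big|+|t\nabla u_T-I|\le\frac14,
\end{equation}
and, for a.e.\ $t\ge T$,
\begin{equation}\label{eq:main}
\int\Big(\frac12\rho|u-u_T|^2+\kappa\rho\ln\frac\rho{\rho_T}\Big)\dd x+\En(t)\le C_\star T^{-\delta}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
Consider a dissipative solution.
\begin{itemize}
\item[(a)] The energy has a finite limit $E_\infty$, and $E(t)-E_\infty+\En(t)=\O(t^{-\delta})$ for a.e.\ large $t$.
\item[(b)] Any dissipative solution with the same parameters which coincides with it on $(0,T)$, $T\ge T_0$, has a density $\rho'$ satisfying $\|\rho(t)-\rho'(t)\|_{L^1}\le C_\star T^{-\delta/2}$ for a.e.\ $t$. The constant does not depend on $T$ or on $\rho'$.
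\item[(c)] Assume that $\rho\in L^\infty(1,\infty;L^{q_1})$ for some $q_1>1$. Then there is $q_0=q_0(d,\Lambda,q_1)>1$ such that
\[
\big\|\rho(t)-\|\rho\|_{L^1}\Gamma_t\big\|_{L^q}=o\big(\|\Gamma_t\|_{L^q}\big)\quad\text{as }t\to\infty,\qquad1\le q<q_0 .
\]
\end{itemize}
\end{corollary}

By (a), the assumption in (c) holds automatically if $\eps>0$, and for weak solutions of \eqref{eq:NSK} if some $\kappa_j$ is positive.

\begin{remark}
No rate faster than a power is possible in \eqref{eq:main}. For $d=2$, the rotating cloud $\rho=\lambda^{-2}e^{-|x|^2/\lambda^2}$, $u=\dot\lambda x/\lambda+x^\perp/\lambda^2$, where $\ddot\lambda=2\kappa/\lambda+\lambda^{-3}$, solves \eqref{eq:euler}, and $\lambda\sim\tau$. Since $\DIV(\rho x^\perp)=0$, we have $\int\rho|u-\nabla\Phi_T|^2\ge\pi\lambda^{-2}$. Thus $\delta\le2$.
\end{remark}

\begin{remark}
The exponent given by the proof is small. So $q_0$ is close to $1$, and we do not reach the $L^\infty$ law. We also do not address the existence of dissipative solutions, which is known in the case of \eqref{eq:logNLS}.
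\end{remark}

\section{From the fluid to a relaxation system}\label{sec:relax}

Rescaling time and multiplying $\rho$ by a constant, we assume $\kappa=1$ and $\int\rho=1$; this does not change $\Lambda$. The proof involves two parameters: $L$ is large in terms of $d$, and then $\mu>0$ is small in terms of $d$, $L$ and $\Lambda$. The constants $C$, $c$, and those implicit in $\lesssim$, depend only on $d$, unless a subscript indicates otherwise. The constants $C_\star$ may depend on all parameters and on the solution, but not on time, on $T$, or on the index $n$ below. We write $\langle z\rangle=(1+|z|^2)^{1/2}$ and
\[
G(z)=c\,e^{-\langle z\rangle},\quad\int G=1,\qquad \eta(r,r')=r\ln\frac r{r'}-r+r'\ge(\sqrt r-\sqrt{r'})^2 .
\]

\subsection{Change of variables and relative energy}

Let $s=\mu^2\ln t$ and $y=\mu x/t$. If $X(t,x)$ is a density, we denote by $[X](s,y)=(t/\mu)^dX(t,x)$ its image in the variable $y$. Set $f=[\rho]$ and $u=x/t+\mu w$. Then \eqref{eq:diss} becomes
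\begin{equation}\label{eq:fw}
\left\{\begin{aligned}
&\d_sf+\DIV(fw)=0,\\
&\mu^2\big(\d_s(fw)+\DIV(fw\otimes w)\big)+fw+\nabla f+\DIV\big[\Rey-\tfrac{\eps^2}4\Delta_x\rho\,I-\nu\sqrt\rho\,\St\big]=0 .
\end{aligned}\right.
\end{equation}
For a smooth solution of \eqref{eq:euler} we write $(g,v)$ instead of $(f,w)$, and $g=e^a$. With $D_s=\d_s+v\cdot\nabla$, the equations are
\begin{equation}\label{eq:av}
D_sa+\DIV v=0,\qquad\mu^2D_sv+v+\nabla a=0 .
\end{equation}
A \emph{smooth state} is a pair $(g,v)$ such that $g=e^a\in L^1$, $v$ is a gradient, and $\nabla a$, $v$ are bounded with all their derivatives. A \emph{smooth flow} is a solution of \eqref{eq:av} with these properties, locally uniformly in time. We define
\begin{align*}
H[g,v](s)&=\int\Big(\frac{\mu^2}2f|w-v|^2+\eta(f,g)\Big)\dd y+\En,\\
\mathcal D(s)&=\int f|w-v|^2\dd y+\frac1{\mu^2}\int\big(\tr\Rey+\nu t|\St|^2\big)\dd x .
\end{align*}
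We fix a set of full measure of \emph{regular times}, at which i) and the monotonicity in iii) hold, and at which $(\rho,\rho u)$ agrees with its weakly continuous representative.

\begin{lemma}\label{lem:rel}
Let $0\le s'<s''$ be regular times. Let $(g,v)$ be a smooth flow on $[s',s'']$ with $\mu^2|\nabla v|\le1/4$ and $|\nabla^3v|\le1/\mu$. Then $H=H[g,v]$ satisfies
\[
H(s'')+\frac12\big(E(s')-E(s'')\big)+\frac14\int_{s'}^{s''}\mathcal D\le H(s')+C_\star e^{-s'} .
\]
\end{lemma}

\begin{proof}
Up to a constant, $H-E$ is the integral of $\rho$ and $\rho u$ against smooth functions with quadratic and linear growth respectively. By i), these may be used as test functions in \eqref{eq:diss}. The velocity $U=x/t+\mu v$ satisfies $\nabla_xU=(I+\mu^2\nabla v)/t$, and $\dd t=\mu^{-2}t\,\dd s$. So the usual relative energy identity reads
\begin{align*}
\frac{\dd}{\dd s}(H-E)={}&-\int(I+\mu^2\nabla v):\Big(f(w-v)\otimes(w-v)+\frac1{\mu^2}[\Rey-\nu\sqrt\rho\,\St]\Big)\\
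&+\frac{\eps^2\mu^2}{4t^2}\int f\Delta\DIV v .
\end{align*}
The term containing $\St$ is at most $\frac14\mu^{-2}\nu t\int|\St|^2+C_\star/t$. On the other hand, $E(s')-E(s'')\ge\int_{s'}^{s''}\mu^{-2}\nu t\int|\St|^2$, and $t\ge e^s$. The lemma follows.
\end{proof}

\subsection{Smooth flows on a unit time interval}

Let $N=d+10$ and
\[
|(a,v)|_1=\|\nabla a\|_{C^1}+\|v\|_{C^1},\qquad\mathcal N(a,v)=\sup_{y_0}\int e^{-\langle y-y_0\rangle}\big(|\nabla^Na|^2+\mu^2|\nabla^Nv|^2\big)\dd y .
\]
The next lemma is proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:smooth}
There is $C_0=C_0(d)\ge1$ with the following property. Given $L\ge2$, $K_0\ge1$ and $\vartheta\in(0,1)$, there are $K\ge K_0$ and $\mathcal N_0\ge1/\vartheta$ such that, for $\mu$ small, every smooth state with
\begin{equation}\label{eq:class}
|(a,v)|_1\le K_0,\qquad\mathcal N(a,v)\le\mathcal N_0,\qquad|a(y)-a(y')|\le3L(1+|y-y'|)
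\end{equation}
generates a smooth flow on $[0,1]$. This flow satisfies
\begin{equation}\label{eq:whole}
|(a,v)|_1\le K,\qquad|\nabla^3v|\le1/\mu,\qquad\big|a-\ln e^{s\Delta}g(0)\big|\le1/2,
\end{equation}
and, for $1/2\le s\le1$,
\begin{equation}\label{eq:late}
|\nabla a|+|v|\le C_0L,\qquad|(a,v)|_1\le C_0L^2,\qquad\mathcal N(a,v)\le\vartheta\mathcal N_0 .
\end{equation}
\end{lemma}

The numbers $K_0\ge C_0L^2$ and $\vartheta$ will be fixed in terms of $L$ in Lemma~\ref{lem:fill}. We always assume $\mu K\le1/4$.

\section{Correcting a smooth flow}\label{sec:corr}

\subsection{A local estimate}

We use Serre's inequality \cite[Theorem~2.3]{Ser18}: if $\A$ is an integrable, compactly supported field of nonnegative symmetric matrices on $\R^{d+1}$, then
\begin{equation}\label{eq:serre}
\int(\det\A)^{1/d}\lesssim\|\DIV\A\|_{L^1}^{1+1/d}.
\end{equation}
Let $Q_j=(-j,j)^{d+1}$, with variable $Z$.

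\begin{lemma}\label{lem:local}
For all $C_1,\epsilon>0$ there is $\ell\in(0,1/2)$ such that the following holds. Let $r,q\ge0$ be integrable on $Q_3$, with $\eta(r,1)\le q$. Assume that there are a nonnegative symmetric matrix field $\A$, a matrix field $\B$ and a vector field $\mathbf b$ such that
\begin{gather}
r^{d+1}\le C_1\det\A,\qquad|\A|+|\DIV\A|\le C_1(1+q),\label{eq:hyp1}\\
\nabla r=\DIV\B+\mathbf b,\qquad|\B|\le\ell(\sqrt q+q),\qquad|\mathbf b|\le C_1(\sqrt q+q).\label{eq:hyp2}
\end{gather}
Then there is a positive function $\hat r$ on $Q_2$ such that
\[
\int_{Q_1}\eta\big(r(Z),\hat r(Z+\zeta)\big)\dd Z\le\epsilon\int_{Q_3}q\qquad\text{for all }|\zeta|\le\ell .
\]
\end{lemma}

\begin{proof}
In this proof the constants may depend on $C_1$. Set $\mathfrak q=\int_{Q_3}q$, $h=1+\mathfrak q$ and $\bar r=r/h$.

\smallskip\noindent
\emph{Step 1: large values.} Let $C'=|B(0,1/10)|^{-1}$. Let $Z\in Q_1$ be a Lebesgue point of $q$ with $q(Z)>C'h$. The average of $q$ over a ball centered at $Z$ is less than $C'h$ if the radius is in $[1/10,1]$. Consider the largest radius below $1/10$ for which this average equals $C'h$. By Vitali's lemma, there are disjoint balls $B_i$ of this kind, with radii $\varrho_i$, such that the $5B_i$ cover all these points. We have $\sum|B_i|\lesssim\mathfrak q/h$ and $\int_{10B_i}(1+q)\lesssim h|B_i|$. Apply \eqref{eq:serre} to the product of $\A$ by a cut-off equal to $1$ on $5B_i$ and supported in $10B_i$:
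\[
\int_{5B_i}r^{1+1/d}\lesssim\big(\varrho_i^{-1}h|B_i|\big)^{1+1/d}\lesssim h^{1+1/d}|B_i| .
\]
Let $M\ge\max(e^2,C')$. If $\bar r>M$, then $q\ge r>C'h$. Hence
\begin{equation}\label{eq:large}
\int_{Q_1\cap\{\bar r>M\}}\bar r^{1+1/d}\lesssim\mathfrak q/h .
\end{equation}

\smallskip\noindent
\emph{Step 2: translations.} Let $\chi\in C_c^\infty(Q_3)$ equal $1$ on $Q_2$. By \eqref{eq:hyp2},
\[
\chi(r-1)=\Delta^{-1}\DIV\DIV(\chi\B)+\Delta^{-1}\DIV\mathbf b',\qquad\mathbf b'=\chi\mathbf b-\B\nabla\chi+(r-1)\nabla\chi .
\]
Note that $|r-1|\lesssim\sqrt q+q$. So each of $\chi\B/(\ell h)$ and $\mathbf b'/h$ can be written as $X_1+X_2$, with $\|X_1\|_{L^1}+\|X_2\|_{L^2}^2\lesssim\mathfrak q/h$. The operator $\mathcal K=\Delta^{-1}\DIV\DIV$ is bounded on $L^2$. It is also of weak type $(1,1)$, which gives $\int\min(|\mathcal KX|^2,1)\lesssim\|X\|_{L^1}$. The kernel of $\Delta^{-1}\DIV$ differs from its translate by $\zeta$ by $\O(|\zeta|^{1/2})$ in $L^1(Q_5)$. Therefore, mollifying first if necessary,
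\begin{equation}\label{eq:transl}
\int_{Q_1}\min\big(|\bar r(Z+\zeta)-\bar r(Z)|^2,1\big)\dd Z\lesssim\sqrt\ell\;\mathfrak q/h .
\end{equation}

\smallskip\noindent
\emph{Step 3.} Let $\Pi$ be the projection of $\R$ onto $[1/M,M]$, and set $\hat r=h\Pi(\bar r)$. For $\alpha,\alpha'\ge0$, an elementary computation gives
\[
\eta(\alpha,\Pi\alpha')\le C_M\min(|\alpha-\alpha'|^2,1)+\frac{1+2\ln M}M\mathbf 1_{\alpha<1/M}+2\alpha\ln\alpha\,\mathbf 1_{\alpha>M}.
\]
The set $Q_1\cap\{\bar r<1/M\}$ has measure $\lesssim\mathfrak q/h$. This is clear if $\mathfrak q\ge1$; otherwise $r\le1/2$ on this set, so $q\gtrsim1$ there. Since $\eta$ is homogeneous of degree one, \eqref{eq:large} and \eqref{eq:transl} bound the integral in the statement by $(C_M\sqrt\ell+CM^{-1/(2d)})\mathfrak q$. We choose $M$ large, then $\ell$ small.
\end{proof}

\subsection{Correction of the low frequencies}

Let $\ell=\ell(d)$ be fixed in the next proof, and set $\lambda=\ell/(2\sqrt d\,L)$. Take a partition of unity $\varphi_i(y)=\varphi(y/\lambda-i)$, $i\in\mathbb Z^d$, with $0\le\varphi\in C_c^\infty((-1,1)^d)$. To positive densities $g$ and $\tilde f$ we associate
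\begin{equation}\label{eq:sharp}
g^\sharp=g\sum_ic_i\varphi_i,\qquad c_i=\int\varphi_i\tilde f\Big/\int\varphi_ig .
\end{equation}

\begin{proposition}\label{prop:contr}
Let $s_n\ge\mu^2\ln(1+\nu)$ be a regular time. Let $(g,v)$ be the flow issued at time $s_n$ from a state satisfying \eqref{eq:class}, and let $H_n=H[g,v](s_n)$. There are a regular time $s_{n+1}\in s_n+[\frac58,\frac78]$ and a positive probability density $\tilde f$ such that, at time $s_{n+1}$,
\begin{align}
\int\eta(\tilde f,g)&\le H_n+C_\star e^{-s_n},\label{eq:contr1}\\
H[g^+,v]&\le\frac14H_n+\int(g^+-g^\sharp)+C_\star e^{-s_n}\label{eq:contr2}
\end{align}
for every integrable $g^+\ge g^\sharp$ with $|\nabla\ln g^+|\le K$.
\end{proposition}

\begin{proof}
\emph{Step 1: regularization.} Let $G_b=b^{-d}G(\cdot/b)$. With convolutions in the variable $x$, set
\begin{gather*}
\tilde\rho=G_b*\rho,\qquad\tilde\rho\tilde u=G_b*(\rho u),\qquad\tilde\Rey=G_b*(\rho u\otimes u+\Rey)-\tilde\rho\tilde u\otimes\tilde u\ge0,\\
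\mathsf P=-\tfrac{\eps^2}4\Delta\tilde\rho\,I-\nu G_b*(\sqrt\rho\,\St),\qquad\varsigma=\nu^2G_b*|\St|^2 .
\end{gather*}
Let $\tilde f=[\tilde\rho]$ and $\tilde u=x/t+\mu\tilde w$. Then $(\tilde f,\tilde w)$ solves \eqref{eq:fw}, with $[\tilde\Rey+\mathsf P]$ as the last bracket. If $\eps+\nu>0$, we take $b=C(\eps+\nu)$ with $C$ large. Since $|\nabla G|\le G$ and $|\Delta G|\lesssim G$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:P}
\mathsf P\ge-\big(\tfrac12\tilde\rho+\varsigma\big)I,\qquad|\mathsf P|^2\lesssim\tilde\rho\;G_b*\big(\eps^2|\nabla\sqrt\rho|^2+\nu^2|\St|^2\big),\qquad|\nabla_x\varsigma|\le\varsigma/b .
\end{equation}
Let $\mathcal I=\int\rho\ln\rho-\int\tilde\rho\ln\tilde\rho\ge0$. With $G^1=(1+\langle z\rangle)G$ we have $\nabla G^1=-zG$, so $\d_b\tilde\rho=b\DIV(G^1_b*\nabla\rho)$. Hence
\[
\d_b\mathcal I=b\int\frac{(G^1_b*\nabla\rho)\cdot(G_b*\nabla\rho)}{\tilde\rho}\lesssim b\int|\nabla\sqrt\rho|^2,
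\]
by Cauchy--Schwarz again, since $(G^1)^2/G\in L^1$. Thus $\mathcal I\lesssim(\eps^2+\nu^2)\int|\nabla\sqrt\rho|^2$, and i), iii) yield
\begin{equation}\label{eq:gap}
\int_{s_n}^{s_n+1}\mathcal I\,\dd s\le C\mu^2\int_{s_n}^{s_n+1}\mathcal D\,\dd s+C_\star e^{-s_n}.
\end{equation}
If $\eps=\nu=0$, then \eqref{eq:P} is trivial. In this case we choose $b\le1$, depending on $n$, so small that \eqref{eq:gap} holds; this is possible by dominated convergence.

Define $r=\tilde f/g$ and $q=\eta(r,1)+\mathsf e$, where, with $U=x/t+\mu v$,
\[
\mu^2g\,\mathsf e=\Big[\tilde\rho|\tilde u-U|^2+\tr\tilde\Rey+G_b*\big(\eps^2|\nabla\sqrt\rho|^2+\nu t|\St|^2\big)\Big].
\]
The first two terms in the bracket add up to $\int G_b(x-x')\rho(x')|u(x')-U(x)|^2\dd x'+G_b*\tr\Rey$, and $|\nabla_xU|\lesssim1/t$. Hence $\int g\mathsf e\le C\mathcal D+C_\star e^{-s}$. For every $K$-Lipschitz function $\phi(y)$ we also have
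\begin{equation}\label{eq:lip}
\Big|\int(\tilde f-f)\phi\Big|\lesssim Kb/t\le C_\star e^{-s}.
\end{equation}
Taking $\phi=a$ gives $\int\eta(\tilde f,g)\le H+C_\star e^{-s}$. By Lemma~\ref{lem:rel}, \eqref{eq:contr1} holds at all regular times in $[s_n,s_n+1]$, and
\begin{equation}\label{eq:q}
\int_{s_n}^{s_n+1}\Big(\mathcal D+\int gq\,\dd y\Big)\dd s\le CH_n+C_\star e^{-s_n}.
\end{equation}

\smallskip\noindent
\emph{Step 2: the assumptions of Lemma~\ref{lem:local}.} We work on $[s_n+\frac12,s_n+1]$, in the variables $Z=(Ls/\mu,Ly)$. By \eqref{eq:late}, $|\nabla_Za|\lesssim1$. Introduce
\[
\A'=\frac1g\begin{pmatrix}\tilde f&\mu\tilde f\tilde w^{\top}\\ \mu\tilde f\tilde w&\mu^2\tilde f\tilde w\otimes\tilde w+\tilde fI+[\tilde\Rey+\mathsf P]\end{pmatrix},\qquad
\A_0=\begin{pmatrix}1&\mu v^\top\\ \mu v&\mu^2v\otimes v+I\end{pmatrix}.
\]
The equations read $\DIV_Z(g\A')=-L^{-1}(0,\tilde f\tilde w)$ and $\DIV_Z(g\A_0)=-L^{-1}(0,gv)$. By \eqref{eq:P}, and since $t\ge\nu$ and $r\lesssim1+q$,
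\[
r|\tilde w-v|\le\sqrt{r\mathsf e}\lesssim\sqrt q+q,\qquad|\A'-r\A_0|\lesssim\mu(\sqrt q+q),\qquad|\A_0-I|\lesssim\mu L .
\]
Therefore $\B=(r-1)I-(\A'-\A_0)$ satisfies $|\B|\lesssim\mu L(\sqrt q+q)$. Moreover $\nabla_Zr=\DIV_Z\B+\mathbf b$, where
\[
\mathbf b=\DIV_Z(\A'-\A_0)=-(\A'-\A_0)\nabla_Za-L^{-1}\big(0,\,r(\tilde w-v)+(r-1)v\big)=\O(\sqrt q+q).
\]
Let $\A$ be obtained from $\A'$ by adding $[\varsigma]I/g$ to the lower right block. By \eqref{eq:P}, the Schur complement of its first entry $r$ is at least $rI/2$. So $\A\ge0$ and $\det\A\ge2^{-d}r^{d+1}$. Since $b\ge\nu$, \eqref{eq:P} also gives $[\varsigma]+|\nabla_y[\varsigma]|\lesssim g\mathsf e$. As $|\DIV_Z\A_0|\lesssim1$, we obtain $|\A|+|\DIV_Z\A|\lesssim1+q$. Thus \eqref{eq:hyp1} and \eqref{eq:hyp2} hold with $C_1=C_1(d)$, for any given $\ell$, once $\mu$ is small.

\smallskip\noindent
\emph{Step 3: summation.} Apply Lemma~\ref{lem:local} to the integer translates of $Q_1$ which meet the slab $s\in s_n+[\frac58,\frac78]$. On each corresponding $Q_3$, the function $g$ is comparable to a constant. By convexity,
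\[
\int\eta(\tilde f,g^\sharp)\le\sum_i\int\varphi_ig\,\eta(r,c_i).
\]
The number $c_i$ minimizes $c\mapsto\int\varphi_ig\,\eta(r,c)$. The cube $\lambda(i+(-1,1)^d)$ has diameter $\ell$ in the variable $Z$, so at each time it lies in one of the translates of $Q_1$. We may thus replace $c_i$ by $\hat r(s,y')$ for any $y'$ in this cube, and average over $y'$. Lemma~\ref{lem:local} and \eqref{eq:q} then give
\[
\int_{s_n+5/8}^{s_n+7/8}\!\!\int\eta(\tilde f,g^\sharp)\le C\epsilon\int_{s_n}^{s_n+1}\!\!\int gq\le C\epsilon H_n+C_\star e^{-s_n}.
\]
We have $\frac{\mu^2}2\int f|w-v|^2+\En\le\Lambda\mu^2\mathcal D$. Fix $\epsilon=\epsilon(d)$ small, which fixes $\ell$. For $\mu$ small, \eqref{eq:gap} and \eqref{eq:q} provide a regular time $s_{n+1}\in s_n+[\frac58,\frac78]$ at which
\[
\int\eta(\tilde f,g^\sharp)+\mathcal I+\Lambda\mu^2\mathcal D\le\frac14H_n+C_\star e^{-s_n}.
\]
Finally $\int\eta(f,g^+)=\int\eta(\tilde f,g^+)+\mathcal I+\int(\tilde f-f)\ln g^+$, and $\eta(\tilde f,g^+)\le\eta(\tilde f,g^\sharp)+g^+-g^\sharp$. With \eqref{eq:lip}, this proves \eqref{eq:contr2}.
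\end{proof}

\subsection{Filling the tails}

The density $g^\sharp$ need not satisfy \eqref{eq:class}, so we add mass where it is too small. Fix a smooth function $\Theta$ with $\Theta(z)=z$ for $z\ge2$, and $\max(1,z)\le\Theta(z)\le2$ for $0\le z\le2$. At time $s_{n+1}$, define
\[
F=e^{-L}\,G*\tilde f,\qquad g^+=e^{a^+}=F\,\Theta(g^\sharp/F),
\]
where convolutions are from now on in $y$. To measure the added mass, set
\begin{equation}\label{eq:omega}
\begin{gathered}
p=\Big(\sqrt{\tilde f}-\sqrt g\Big)^2,\qquad g^*(y)=\sup_{y'}g(y')e^{-|y-y'|/2},\\
\omega=e^{-L}g^*\,\mathbf 1_{\{g\le e^{-L/4}g^*\}},\qquad m=p+\omega .
\end{gathered}
\end{equation}
The function $\omega$ is supported in the steep tails of $g$.

\begin{lemma}\label{lem:fill}
For a suitable choice of $K_0$ and $\vartheta$ in terms of $L$, the pair $(g^+,v)$ is a smooth state satisfying \eqref{eq:class}. Moreover
\begin{gather}
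|a^+(y)-a^+(y')|\le2L+|y-y'|,\label{eq:coarse}\\
0\le g^+-g^\sharp\le e^{-L/4}\,G*p+L^{d+1}\,G*\omega,\label{eq:added}\\
\big(\sqrt{g^+}-\sqrt g\big)^2\le L^{d+2}\,G*m .\label{eq:jump}
\end{gather}
\end{lemma}

\begin{proof}
On the support of $\varphi_i$, $g$ is comparable to a constant, so $gc_i\lesssim L^d\int\varphi_i\tilde f\lesssim L^de^LF$. Hence $1\le g^+/F\le e^{2L}$. The function $\ln F$ is $1$-Lipschitz, with all derivatives bounded in terms of $d$. This gives \eqref{eq:coarse}.

On a unit ball centered at $y_0$, write $a^+=\ln F+\ln\Theta(e^{a-a(y_0)}\phi)$, with $\phi=g(y_0)\sum c_i\varphi_i/F$. All derivatives of $\phi$ are bounded there in terms of $L$, and $|(a,v)|_1\le C_0L^2$. The chain rule and the Gagliardo--Nirenberg inequalities give
\[
|(a^+,v)|_1\le C_L,\qquad\mathcal N(a^+,v)\le C_L\big(1+\mathcal N(a,v)\big),
\]
where $C_L\ge C_0L^2$ depends only on $d$ and $L$. Take $K_0=C_L$ and $\vartheta=1/(2C_L)$. Then \eqref{eq:class} follows from \eqref{eq:late}.

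Since $(\sqrt r-1)^2$ is convex, Jensen's inequality gives
\begin{equation}\label{eq:hell}
\big(\sqrt{g^\sharp}-\sqrt g\big)^2\le\sum_i\varphi_ig\,\frac{\int\varphi_ip}{\int\varphi_ig}\lesssim L^d\,G*p .
\end{equation}
We have $0\le g^+-g^\sharp\le2F\mathbf 1_{g^\sharp\le2F}$ and $F\le2e^{-L}(G*g+G*p)$. Consider a point $y$ where $g^\sharp\le2F$. There are three cases.
\begin{itemize}
\item If $G*p\ge G*g$, then $F\le4e^{-L}G*p$.
\item If $g\ge e^{L/2}F$, then $(\sqrt{g^\sharp}-\sqrt g)^2\ge g/2$, so $F\lesssim L^de^{-L/2}G*p$.
\item Otherwise $F\lesssim e^{-L}G*g\lesssim e^{-L}g^*$, and $g\lesssim e^{-L/2}g^*$. Since $\ln g$ and $\ln g^*$ are $C_0L$-Lipschitz, $g\le e^{-L/4}g^*$ on $B(y,1/L)$. So $F\lesssim L^dG*\omega$.
\end{itemize}
This proves \eqref{eq:added}. Together with \eqref{eq:hell}, it yields \eqref{eq:jump}.
\end{proof}

\subsection{Iteration}\label{sec:iter}

Fix a regular time $s_0\ge\mu^2\ln(1+\nu)$, and start from $g_0=g_0^+=G*f(s_0)$ and $v=0$. This state satisfies \eqref{eq:class} and has finite relative energy. Given $(g_n^+,v(s_n))$, we solve \eqref{eq:av} up to the time $s_{n+1}$ of Proposition~\ref{prop:contr}. We call $g_{n+1}$ the density at that time, and replace it by the function $g_{n+1}^+$ of Lemma~\ref{lem:fill}. Let $p_n,\omega_n,m_n$ be given by \eqref{eq:omega} at time $s_n$, and let them vanish for $n=0$. By \eqref{eq:contr1}, \eqref{eq:contr2} and \eqref{eq:added}, the numbers $H_n=H[g_n^+,v](s_n)$ satisfy
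\begin{equation}\label{eq:rec}
\begin{aligned}
\|p_{n+1}\|_{L^1}&\le H_n+C_\star e^{-s_n},\\
H_{n+1}&\le\big(\tfrac14+e^{-L/4}\big)H_n+L^{d+1}\|\omega_{n+1}\|_{L^1}+C_\star e^{-s_n}.
\end{aligned}
\end{equation}
It remains to estimate $\omega_n$.

\section{Control of the tails}\label{sec:tails}

In this section, the times $s_0<s_1<\cdots$ have gaps in $[\frac12,1]$, and $(g,v)$ is a smooth flow with $|(a,v)|_1\le K$ between consecutive times. The velocity is continuous in time. At $s_i$ the density jumps from $g_i=e^{a_i}$ to $g_i^+$, with
\[
|\nabla a_i|\le R/2,\quad\text{where }R=2C_0L,\qquad k_i:=\Big(\sqrt{g_i^+}-\sqrt{g_i}\Big)^2\le L^{d+2}\,G*m_i .
\]
This covers the flow of Section~\ref{sec:iter}, and also flows without jumps, for which $m_i=0$.

\subsection{A Hopf--Lax formula}

For $j<n$ and $r=s_n-s_j$, set
\[
\mathcal Q_rg_j(y)=\max_{y'}\,g_j(y')e^{-|y-y'|^2/(4r)},\qquad B_{j,n}(y)=\sum_{j\le i<n}\int e^{-|y-y'|/(Lr)}m_i(y')\dd y' .
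\]
Any maximizer satisfies $|y'-y|\le Rr$.

\begin{lemma}\label{lem:HL}
There is $C_2=C_2(d)$ such that
\[
g_n\le(Lr)^{C_2}\big(\mathcal Q_rg_j+B_{j,n}\big),\qquad\mathcal Q_rg_j\le(Lr)^{C_2}\big(g_n+B_{j,n}\big).
\]
\end{lemma}

\begin{proof}
Let $\mathcal L(\xi)=|\xi|^2/4$ for $|\xi|\le2R$, and $\mathcal L(\xi)=R|\xi|-R^2$ otherwise. Fix $y$. For $s_j\le s\le s_n$, set
\[
\sigma=s_n-s+L^{-2},\qquad W(s,y')=\exp\Big(-\sigma\mathcal L\Big(\frac{y'-y}\sigma\Big)\Big),\qquad\theta=\nabla\ln W .
\]
Then $\d_s\ln W=-|\theta|^2$, $|\theta|\le R$, $|\nabla\theta|\lesssim1/\sigma$, $|\d_s\theta|\lesssim R/\sigma$, and
\begin{equation}\label{eq:W}
W\le\min\big(1,e^{R^2\sigma-R|y'-y|}\big).
\end{equation}

\smallskip\noindent
\emph{Step 1: a monotonicity formula.} Let $\beta\in\{\frac12,2\}$, $M=(gW)^\beta$ and $\zeta=v-\theta$. Between jumps, \eqref{eq:av} gives $\nabla M=-\beta M(\zeta+\mu^2D_sv)$. For any bounded Lipschitz function $X$, it also gives
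\[
\frac{\dd}{\dd s}\int MX=\int M(D_sX+X\Xi),\qquad\Xi=(1-\beta)\DIV\zeta+\beta\,\theta\cdot\zeta+(1-\beta)\DIV\theta .
\]
We write $\simeq$ for equality up to an error bounded by $C\sigma^{-1}\int M$. Integrating by parts, we find for $\mu$ small
\begin{align*}
\int M\DIV\zeta&\simeq\beta\int M|\zeta|^2+\frac{\beta\mu^2}2\int MD_s|\zeta|^2,\\
\beta\int M\theta\cdot\zeta&=\int M\DIV\theta-\beta\mu^2\int M\theta\cdot D_sv\simeq-\beta\mu^2\int MD_s(\theta\cdot\zeta).
\end{align*}
Choose $X=\beta\,\theta\cdot\zeta-\frac12\beta(1-\beta)|\zeta|^2$, and let $Y=\int M(1+\mu^2X)$. For $\mu$ small, $|\mu^2X|\le1/2$. The terms containing $D_sX$ cancel, and
\[
Y'\simeq\beta(1-\beta)\int M|\zeta|^2+\mu^2\int MX\Xi .
\]
Now $X\Xi=\beta(1-\beta)(\theta\cdot\zeta)\DIV\zeta+\O_L(|\zeta|^2+1/\sigma)$. Since $\zeta$ is a gradient, $\zeta\DIV\zeta=\DIV(\zeta\otimes\zeta-\frac12|\zeta|^2I)$. As $|\nabla M|\le C_LM$, one more integration by parts gives $|\int MX\Xi|\le C_L\int M(|\zeta|^2+1/\sigma)$. For $\mu$ small, we conclude that
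\begin{equation}\label{eq:mono}
Y'\le CY/\sigma\quad\text{if }\beta=2,\qquad Y'\ge-CY/\sigma\quad\text{if }\beta=\tfrac12 .
\end{equation}

\smallskip\noindent
\emph{Step 2: the jumps.} The quantity $Y^{1/(2\beta)}$ is the norm of $\sqrt{gW}$ in $L^{2\beta}((1+\mu^2X)\dd y')$, and $X$ has no jump. So this norm jumps at $s_i$ by at most $2\|k_iW\|_{L^\beta}^{1/2}$. Since $\sigma\le2r$, \eqref{eq:W} implies $W^{1/4}\lesssim e^{-|y'-y|/(Lr)}$. Hence $k_iW^{1/2}\lesssim L^{d+2}B_{j,n}(y)$, and $\|k_iW\|_{L^\beta}\le(Lr)^CB_{j,n}(y)$ for $j\le i<n$. There are at most $2r$ such jumps, and $\int\dd s/\sigma\le\ln(2rL^2)$. Thus \eqref{eq:mono} yields
\begin{align*}
\|g_nW(s_n)\|_{L^2}&\le(Lr)^C\big(\|g_jW(s_j)\|_{L^2}+B_{j,n}(y)\big),\\
\|g_jW(s_j)\|_{L^{1/2}}&\le(Lr)^C\big(\|g_nW(s_n)\|_{L^{1/2}}+B_{j,n}(y)\big).
\end{align*}

\smallskip\noindent
\emph{Step 3: the endpoints.} For $i\in\{j,n\}$, the function $\ln(g_iW(s_i))$ is $2R$-Lipschitz, and $g_iW\le g_i(y)e^{-R|y'-y|/4}$ for $|y'-y|\ge4R\sigma$. So the above norms are comparable to $\max g_iW(s_i)$, up to factors $(Lr)^C$. At a maximum point $|\theta|\le R/2$, so $\mathcal L$ is quadratic there; as $\mathcal L(\xi)\le|\xi|^2/4$, the maximum equals $\mathcal Q_\sigma g_i(y)$. Finally, decreasing $\sigma$ by $L^{-2}$ changes $\ln W$ by at most $R^2L^{-2}\lesssim1$. The two maxima are therefore comparable to $\mathcal Q_rg_j(y)$ and $g_n(y)$.
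\end{proof}

\subsection{Following a steep tail backward}

The errors in Lemma~\ref{lem:HL} are small enough for backward characteristics to keep almost the same velocity through all time scales.

\begin{lemma}\label{lem:chain}
Let $A\in\{\frac14,3\}$, $\varrho\ge L$ and $r_*:=s_n-s_0\ge5\varrho$. Assume that
\[
|y_0-y_*|\le\varrho,\qquad a_n(y_0)-a_n(y_*)\ge A\varrho,
\]
and that, for all $j$ such that $r=s_n-s_j\ge4\varrho$,
\begin{equation}\label{eq:quiet}
B_{j,n}(y_0)\le3\,g_n(y_*)\,e^{-\varrho/4}e^{r/1000}.
\end{equation}
Then there are points $y',y''$ such that
\begin{gather}
|y'-y_0|\le Rr_*,\qquad a_0(y')\ge a_n(y_0)+r_*/100,\label{eq:chain1}\\
|y'-y''|\ge(8A-1)L,\qquad a_0(y')-a_0(y'')\ge\big(\tfrac A2-\tfrac1{16}\big)|y'-y''| .\label{eq:chain2}
\end{gather}
\end{lemma}

\begin{proof}
Let $k_*\ge1$ be such that $2^{1-k_*}r_*\in[5\varrho,10\varrho)$. For $1\le k\le k_*$, choose $j_k$ with
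\[
r_k:=s_n-s_{j_k}\in[2^{k-k_*}r_*-1,\,2^{k-k_*}r_*],\qquad j_{k_*}=0 .
\]
Set $j_{-1}=j_0=n$, $r_{-1}=r_0=0$, $y_{-1}=y_*$ and $d_k=r_k-r_{k-1}$. Then $r_1\ge4\varrho$ and $r_2\le20\varrho$. For $k\ge1$, let $y_k$ be a maximizer for $\mathcal Q_{d_k}g_{j_k}(y_{k-1})$, and $\xi_k=(y_k-y_{k-1})/d_k$, so that $|\xi_k|\le R$. Write $\alpha_k=a_{j_k}(y_k)$. We prove by induction on $k\ge1$ that
\begin{equation}\label{eq:ind}
|\xi_k|\ge2A-\tfrac14,\qquad\alpha_k\ge\alpha_0+r_k/100 .
\end{equation}

Let $h=g_n(y_*)e^{-\varrho/4}$ and $i\in\{k-2,k-1\}$. We have $e^{\alpha_i}\ge he^{r_k/500}$. Indeed, if $i\le0$ this follows from $r_k\le20\varrho$, and otherwise from the induction hypothesis and $r_i\ge r_k/5$. Since $|y_i-y_0|\le Rr_k$, \eqref{eq:quiet} gives
\[
B_{j_k,j_i}(y_i)\lesssim B_{j_k,n}(y_0)\lesssim e^{\alpha_i}e^{-r_k/1000}.
\]
As $r_k\ge L$ is large, the terms $B$ in Lemma~\ref{lem:HL} can be absorbed. With $e_k=C\ln r_k$, we obtain
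\begin{align}
\alpha_k&\ge\alpha_{k-1}+\tfrac14d_k|\xi_k|^2-e_k,\label{eq:up}\\
\alpha_{k-2}&\ge\alpha_k-\frac{|y_k-y_{k-2}|^2}{4(r_k-r_{k-2})}-e_k .\label{eq:down}
\end{align}
For $k=1$, their sum gives $A\varrho\le\frac12\varrho|\xi_1|+\frac1{16}\varrho+2e_1$, that is,
\[
|\xi_1|\ge2A-\tfrac18-4e_1/\varrho .
\]
For $k\ge2$, add \eqref{eq:down} to \eqref{eq:up} written for $k$ and for $k-1$:
\[
\frac{d_kd_{k-1}}{d_k+d_{k-1}}|\xi_k-\xi_{k-1}|^2\le12e_k,\qquad\text{hence}\qquad|\xi_k-\xi_{k-1}|\lesssim\Big(\frac{\ln r_k}{r_k}\Big)^{1/2}.
\]
The $r_k$ grow geometrically, so these increments and $4e_1/\varrho$ add up to less than $1/8$ for $L$ large. This proves the first part of \eqref{eq:ind}. In particular $|\xi_i|\ge1/4$ for $i\le k$. Summing \eqref{eq:up} gives $\alpha_k\ge\alpha_0+r_k/64-C(\ln r_k)^2$, which implies the second part.

Take $y'=y_{k_*}$ and $y''=y_{k_*-1}$. Then \eqref{eq:chain1} is clear. By maximality, $a_0(y')-a_0(y'')\ge\frac14|\xi_{k_*}|\,|y'-y''|$. Since $d_{k_*}\ge4L$, \eqref{eq:chain2} follows.
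\end{proof}

\subsection{The mass of the steep tails}

\begin{proposition}\label{prop:tails}
There is $c_1=c_1(d)\in(0,\frac14]$ such that the flow of Section~\ref{sec:iter} satisfies
\[
\|\omega_n\|_{L^1}\le e^{-c_1L}\Big(e^{-c_1(s_n-s_0)}+\sum_{i\le n}e^{-c_1(s_n-s_i)}\|m_i\|_{L^1}\Big).
\]
\end{proposition}

\begin{proof}
Let $\omega_n(y)>0$, and let $y_0$ achieve the supremum defining $g_n^*(y)$. Set $\varrho=L+|y-y_0|$ and $r_*=s_n-s_0$. Then $a_n(y_0)-a_n(y)\ge\varrho/4$, so there is $y_*\in[y,y_0]$ with $a_n(y_0)-a_n(y_*)=\varrho/4$. Moreover
\[
\omega_n(y)\le e^{-\varrho/2}g_n(y_0)=e^{-\varrho/4}g_n(y_*).
\]
We distinguish three cases, and use that $g_i(y')\lesssim L^d\int_{B(y',1)}g_i$.

If $5\varrho>r_*$, then $\omega_n(y)\le e^{-L/8-r_*/40}\sup_{y'}e^{-|y-y'|/4}g_n(y')$. The integral of the right-hand side is $\lesssim L^de^{-L/8-r_*/40}\|g_n\|_{L^1}$, and $\|g_n\|_{L^1}\le2+2\|p_n\|_{L^1}$.

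If \eqref{eq:quiet} fails for some $j$, then $r=s_n-s_j\ge4\varrho$, so $B_{j,n}(y_0)\le3B_{j,n}(y)$. Hence $\omega_n(y)\le e^{-r/1000}B_{j,n}(y)$. These points contribute at most
\[
C\sum_{j:\ r=s_n-s_j\ge4L}(Lr)^de^{-r/1000}\sum_{j\le i<n}\|m_i\|_{L^1}.
\]

In the remaining case $r_*\ge5L$, and Lemma~\ref{lem:chain} applies with $A=1/4$. By \eqref{eq:chain1}, $\omega_n(y)\le e^{-r_*/100}\sup_{B(y,2Rr_*)}g_0$. The integral of the right-hand side is $\lesssim(L^2r_*)^de^{-r_*/100}$.

For $c_1$ small and $L$ large, the sum of the three contributions has the stated form.
\end{proof}

\section{Proof of the main results}\label{sec:end}

\subsection{Global smooth flows}

\begin{proposition}\label{prop:global}
A smooth state satisfying \eqref{eq:class} and \eqref{eq:coarse} generates a smooth flow defined for all later times, with $|(a,v)|_1\le K$ and $|\nabla^3v|\le1/\mu$.
\end{proposition}

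\begin{proof}
In this proof the initial time is $-1$, and $s_i=i$. The heat flow preserves \eqref{eq:coarse}. So by \eqref{eq:whole},
\begin{equation}\label{eq:coarse2}
|a_0(y)-a_0(y')|\le2L+1+|y-y'| .
\end{equation}
By \eqref{eq:late}, we can iterate Lemma~\ref{lem:smooth} as long as the last condition in \eqref{eq:class} holds at the times $s_n$. Suppose it first fails for some $n\ge1$. Then there are $y_0,y_*$ with $a_n(y_0)-a_n(y_*)>3\varrho$, where $\varrho=L+|y_0-y_*|$. Section~\ref{sec:tails} applies on $[0,n]$, with $m_i=0$.

If $n<5\varrho$, we use Lemma~\ref{lem:HL} and the fact that $\ln\mathcal Q_ng_0$ also satisfies \eqref{eq:coarse2}. This gives $3\varrho\le2\varrho+1+2C_2\ln(5\varrho^2)$, which is false for $L$ large.

If $n\ge5\varrho$, we use Lemma~\ref{lem:chain} with $A=3$. It gives $|y'-y''|\ge23L$ and $a_0(y')-a_0(y'')\ge\frac{23}{16}|y'-y''|$, which contradicts \eqref{eq:coarse2}.
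\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

We return to Section~\ref{sec:iter}, and set
\[
X_n=\max_{i\le n}\,e^{c_1s_i/2}\big(H_i+L^{d+2}\|\omega_i\|_{L^1}\big)<\infty .
\]
For $1\le i\le n$, Proposition~\ref{prop:tails} and \eqref{eq:rec} yield
\[
e^{c_1s_i/2}\|\omega_i\|_{L^1}\le Ce^{-c_1L}X_n+C_\star,\qquad e^{c_1s_i/2}H_i\le\Big(\frac13+\frac1L\Big)X_n+C_\star .
\]
We now fix $L$ large, and then $\mu$ small. We get $X_n\le\frac12X_n+C_\star$, and therefore
\begin{equation}\label{eq:decay}
H_n\le C_\star e^{-c_1s_n/2}.
\end{equation}
Let $(g^n,v^n)$ be the global flow issued from $(g_n^+,v(s_n))$, given by Proposition~\ref{prop:global}. We divide $g^n$ by its mass; this preserves \eqref{eq:av} and does not increase $H$. By Lemma~\ref{lem:rel}, at every regular time $s\ge s_n$,
\begin{equation}\label{eq:final}
H[g^n,v^n](s)+\frac12\big(E(s_n)-E(s)\big)+\frac14\int_{s_n}^s\mathcal D\le C_\star e^{-c_1s_n/2}.
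\end{equation}
Given a large $T$, choose $n$ with $s_n<\mu^2\ln T\le s_{n+1}$, and define $(\rho_T,u_T)$ by $[\rho_T]=g^n$, $u_T=x/t+\mu v^n$. Then \eqref{eq:expansive} follows from $\mu K\le1/4$, and \eqref{eq:main} holds with $\delta=c_1\mu^2/2$. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

Point (a) follows from \eqref{eq:final}. For (b), keep the same $n$, and pick a time in $(s_n,\mu^2\ln T)$ which is regular for both solutions and at which they coincide. Lemma~\ref{lem:rel}, applied from that time to the second solution, shows that it also satisfies \eqref{eq:main}. We conclude with the Csisz\'ar--Kullback inequality. We prove (c) in two steps.

\smallskip\noindent
\emph{Step 1: a rough rate in $L^1$.} Let $(g,v)=(g^n,v^n)$ and $z=\mu^2D_sv=-v-\nabla a$. Since $v$ is a gradient,
\[
D_s\nabla a=-g^{-1}\DIV(g\nabla v),\qquad\mu^2D_s\nabla v=\nabla z-\mu^2(\nabla v)^2 .
\]
Hence $J=\frac12\int g(|\nabla a|^2+|z|^2+2\mu^2|\nabla v|^2)$ satisfies
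\[
J'=-\int g\big(\mu^{-2}|z|^2+|\nabla v|^2+2\mu^2\tr(\nabla v)^3\big)\le-\frac12\int g\big(|z|^2+|\nabla v|^2\big).
\]
Also $\int g|\nabla a|^2=\int g\DIV v-\int g\,z\cdot\nabla a$, and $z$, $\nabla v$ are bounded. So $J^2\le-C_\star J'$, and $J(s)\le C_\star/(s-s_n)$.

Let $s'>s_n$ and $\bar g=e^{(s-s')\Delta}g(s')$. Since $\d_sg-\Delta g=\DIV(gz)$,
\[
\frac{\dd}{\dd s}\int g\ln\frac g{\bar g}=-\int g\Big|\nabla\ln\frac g{\bar g}\Big|^2-\int g\,z\cdot\nabla\ln\frac g{\bar g}\le\frac14\int g|z|^2\le-J' .
\]
Thus $\|g(s)-\bar g(s)\|_{L^1}^2\le C_\star/(s'-s_n)$ for $s\ge s'$. Given a large regular time $s$, take a regular $s'\in[s^{1/3},2s^{1/3}]$, and $n$ with $|s_n-s'/2|\le1$. By \eqref{eq:final},
\[
\|f(s)-e^{(s-s')\Delta}f(s')\|_{L^1}\le C_\star s^{-1/6}.
\]
Next, $\frac{\dd}{\dd s}\int|y|f\le K+\sqrt{\mathcal D}$, where $\mathcal D$ is computed with the flow $(g^1,v^1)$. Hence $\int|y|f(s')\le C_\star s'$. Denoting by $\mathcal G_s$ the heat kernel, we infer $\|e^{(s-s')\Delta}f(s')-\mathcal G_s\|_{L^1}\le C_\star s'/\sqrt s$, and
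\begin{equation}\label{eq:L1}
\|f(s)-\mathcal G_s\|_{L^1}\le C_\star s^{-1/6},\qquad\mathcal G_s=[\Gamma_t].
\end{equation}

\smallskip\noindent
\emph{Step 2: excluding concentration.} Now take $g=g^n(s)$ with $s_n\le s<s_{n+1}$. It has unit mass and $|\nabla\ln g|\le K$, so $g\le C_\star$. Write $f=f_1+f_2$, with $f_2=f\mathbf 1_{f>2g}$. Then
\[
\|f_2\|_{L^1}\lesssim\int\eta(f,g)\le C_\star t^{-\delta},\qquad\|f_2\|_{L^{q_1}}\le C_\star t^{d(1-1/q_1)}.
\]
By interpolation, $\|f_2\|_{L^q}$ decays like a power of $t$ when $q$ is close to $1$, in terms of $d$, $\delta$ and $q_1$. On the other hand $f_1-\mathcal G_s$ is bounded, so \eqref{eq:L1} gives $\|f_1-\mathcal G_s\|_{L^q}\le C_\star s^{-1/(6q)}$. This is $o(\|\mathcal G_s\|_{L^q})$ for $q<1+1/(3d)$. This proves (c) along regular times. By lower semicontinuity, it holds at all times for the weakly continuous representative of $\rho$. \qed

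\subsection{Proof of Theorem~\ref{theo:NLS}}

By \cite{CG18}, \eqref{eq:logNLS} has a unique solution $\psi\in L^\infty_{\rm loc}(\R;\Sigma)$, and its mass and energy are conserved. Set $\rho=|\psi|^2$ and $\rho u=\operatorname{Im}(\bar\psi\nabla\psi)$. Then
\[
\operatorname{Re}(\nabla\psi\otimes\nabla\bar\psi)=\rho u\otimes u+\nabla\sqrt\rho\otimes\nabla\sqrt\rho,
\]
and \eqref{eq:diss} holds with $\eps=1$, $\nu=0$ and $\Rey=\nabla\sqrt\rho\otimes\nabla\sqrt\rho$; see \cite{AM09,CCH22}. We obtain a dissipative solution, with $\En=\frac12\|\nabla|\psi|\|_{L^2}^2$ and $\Lambda=2$. Since
\[
\|\nabla(e^{-i\Phi_T}\psi)\|_{L^2}^2=\int\rho|u-u_T|^2+2\En,
\]
the last two assertions follow from \eqref{eq:main} and Corollary~\ref{cor:main}(a); they extend to all times by lower semicontinuity. By the Sobolev embedding, $\rho$ is bounded in $L^{1+1/d}$. The first assertion is then Corollary~\ref{cor:main}(c) with $q=p/2$, because $\|\Gamma_t\|_{L^q}=q^{-\frac d{2q}}(\pi\tau^2)^{-\frac d2(1-\frac1q)}$. \qed

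\appendix

\section{Smooth flows with strong friction}\label{sec:app}

We prove Lemma~\ref{lem:smooth}. System \eqref{eq:av} is symmetric hyperbolic in $(a-a(0),\mu v)$. It has a local solution in uniformly local Sobolev spaces \cite{Kat75}, which remains smooth as long as $v$, $\nabla v$ and $\nabla a$ are bounded. The mass and the condition $\operatorname{curl}v=0$ are preserved. Let $K=CK_0^2$ with $C$ large. We assume $|(a,v)|_1\le2K$ on a subinterval $[0,s_*]$ of $[0,1]$, and improve this bound.

\smallskip\noindent
\emph{Step 1: top order.} Let $\|\cdot\|$ be the norm of $L^2(e^{-\langle y-y_0\rangle}\dd y)$. We use a cross term, as is classical for partially dissipative systems \cite{SK85}:
\[
A=\|\nabla^Na\|^2,\qquad V=\|\nabla^Nv\|^2,\qquad J=\int e^{-\langle y-y_0\rangle}\,\nabla^{N-1}v:\nabla^{N-1}\nabla a .
\]
The Gagliardo--Nirenberg inequalities on unit cubes, summed against the weight, give
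\[
\|[\nabla^N,v\cdot\nabla]a\|^2\le C_K(1+A+V),\qquad\|[\nabla^k,v\cdot\nabla]v\|^2\le C_K(1+V)\quad(k\le N),
\]
and $\|\nabla^{N-1}v\|^2\le V/M+C_{K,M}$ for every $M\ge1$. Differentiating \eqref{eq:av} and integrating by parts, we get for $\mu$ small
\begin{align*}
(A+\mu^2V)'+V&\le C_K(1+A),\\
\mu^2J'+\tfrac12A&\le\tfrac12\|\nabla^{N-1}v\|^2+C_K\mu^2(1+A+V).
\end{align*}
Take $M$ large in terms of $K$, then $\mu$ small. The functional $Y=A+\mu^2V+M\mu^2J$ differs from $A+\mu^2V$ by at most $\frac12(1+A+\mu^2V)$, and $Y'\le-\frac14(MA+V)+C_{K,M}$. Hence
\[
\mathcal N(s)\le3e^{-Ms/6}\mathcal N(0)+C_{K,M}.
\]
Choose $M$ with $3e^{-M/12}\le\vartheta/2$, and $\mathcal N_0=2(1+C_{K,M})/\vartheta$. Then $\mathcal N\le4\mathcal N_0$, and $\mathcal N\le\vartheta\mathcal N_0$ for $s\ge1/2$. From now on the constants $C'$ may depend on $K$ and $\mathcal N_0$, but not on $\mu$. Since $N=d+10$, interpolation gives
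\begin{equation}\label{eq:interp}
\|\nabla a\|_{C^5}\le C',\qquad\|v\|_{C^5}\le C'\mu^{-1/2}\le1/\mu .
\end{equation}

\smallskip\noindent
\emph{Step 2: comparison with the heat flow.} The function $\hat g=g-\mu^2\DIV(gv)$ solves
\[
\d_s\hat g-\Delta\hat g=\mu^2\DIV\DIV(gv\otimes v)+\mu^2\Delta\DIV(gv).
\]
By \eqref{eq:interp}, the right-hand side and $\hat g-g$ are bounded by $C'\mu g$, together with their derivatives of order at most two. Since $a$ is Lipschitz in space and time, $e^{(s-s')\Delta}g(s')\le C'g(s)$ for $s'\le s$. Duhamel's formula then gives
\[
\|a-\bar a\|_{C^2}\le C'\mu,\qquad\bar a=\ln e^{s\Delta}g(0).
\]
The heat flow preserves the bounds on $|\nabla^kg|/g$, so $\|\nabla\bar a\|_{C^1}\lesssim K_0^2$. Moreover, by the last condition in \eqref{eq:class}, the probability measure proportional to $g(0,y+z)e^{-|z|^2/(4s)}\dd z$ has second moment $\lesssim L^2$ for $\frac14\le s\le1$. For such $s$ we thus have $|\nabla\bar a|\lesssim L$ and $|\nabla^2\bar a|\lesssim L^2$. For $\mu$ small, $a$ obeys the same bounds.

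\smallskip\noindent
\emph{Step 3: the velocity.} Along trajectories,
\[
\mu^2D_sv+v=-\nabla a,\qquad\mu^2D_s\nabla v+\nabla v=-\nabla^2a-\mu^2(\nabla v)^2 .
\]
Integrating, we find $\|v\|_{C^1}\lesssim K_0^2$. So $|(a,v)|_1\le K$, and the flow extends to $[0,1]$. For $s\ge1/2$, the times before $1/4$ contribute at most $C'e^{-1/(4\mu^2)}$ to $v$ and $\nabla v$. Hence $|v|\lesssim L$ and $|\nabla v|\lesssim L^2$, which completes the proof of \eqref{eq:late}. \qed

\end{document}
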